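\documentclass[runningheads,a4paper,11pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\collapse}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP/poly}}}
\newcommand{\nocollapse}{\ensuremath{\mathsf{NP}\nsubseteq\mathsf{coNP/poly}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\spnewtheorem{hypothesis}{Hypothesis}{\bfseries}{\itshape}
\newcommand{\problembox}[4]{\begin{center}\fbox{%
  \begin{tabular}{rp{0.78\textwidth}}
  \multicolumn{2}{l}{\textsc{#1}}\\
  \textit{Input:} & #2\\ \textit{Parameter:} & #3\\ \textit{Question:} & #4
  \end{tabular}}\end{center}}

\title{Kernel Lower Bounds for Weighted Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
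\institute{}

\begin{document}
\maketitle

\begin{abstract}
Weighted versions of many \NP-hard optimization problems have polynomial kernels, but the known kernels are much larger than those for the unweighted problems. Etscheid, Kratsch, Mnich, and R\"oglin (MFCS 2015) asked whether this loss can be avoided.

We show that it cannot, unless \collapse. \textsc{Weighted Vertex Cover} needs $k^{3-\eps}$ bits, \textsc{Weighted $d$-Hitting Set} and \textsc{Weighted $d$-Set Packing} need $k^{d+1-\eps}$ bits, and \textsc{Max Cut} and the \textsc{Traveling Salesman Problem} on $N$ vertices need $N^{3-\eps}$ bits. Every \NP-hard graph problem that is additive over disjoint unions needs nearly quadratically many bits once it is weighted. The bounds hold for randomized compression into any language, and the exponents are optimal for weights of linear bit length. We derive them from one-way communication complexity, and we prove that OR-compositions cannot yield them. Finally, under a stronger average-case hypothesis, weights at least double the exponent of the kernel size.
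\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of a weighted optimization problem consists of a combinatorial structure and of numbers attached to it. For many problems we know almost exactly how far efficient preprocessing can shrink the structure. Much less is known about the numbers. In this work we ask how many bits must be spent on them in a \emph{kernel}, that is, in an equivalent instance that is computed in polynomial time and whose size is bounded in terms of a parameter.

Take the task of finding a vertex cover with at most $k$ vertices. It has a kernel with $\Oh(k^2)$ edges, and Dell and van Melkebeek~\cite{DvM} showed that no kernel has $\Oh(k^{2-\eps})$ bits unless \collapse. Now let the vertices carry weights, and let the cover obey a weight budget as well. One can still reduce to $\Oh(k^2)$ edges, but the weights may be arbitrarily long. Etscheid, Kratsch, Mnich, and R\"oglin~\cite{EKMR} shortened them by a theorem of Frank and Tardos~\cite{FT} and obtained a kernel of $\Oh(k^8)$ bits. For \textsc{$d$-Hitting Set}, \textsc{$d$-Set Packing}, and \textsc{Max Cut} their exponent is likewise four times the unweighted one. They closed by asking whether weighted problems really need larger kernels. To our knowledge, the best lower bounds for these problems have remained those of the unweighted case~\cite{DvM,DM}. Thus it was conceivable that $\Oh(\log k)$ bits per weight always suffice.

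The known lower bounds that exploit long numbers rely on \emph{equations}. Etscheid et al.\ proved a quadratic bound for kernels of \textsc{Subset Sum} under the Exponential Time Hypothesis. The work closest to ours is by Jansen, Roy, and W{\l}odarczyk~\cite{JRW}. They showed that finding a clique of \emph{exactly} a prescribed edge weight needs $N^{3-\eps}$ bits on $N$ vertices, gave a matching randomized kernel, and extended this to other exact-weight problems. An equation allows us to store a long string in a weight and to force the solution to reproduce all of it. An optimization problem has only one inequality, which is decided by the first digit in which the weight of the solution differs from the budget. For such problems tight bounds are known when the weights are polynomially bounded~\cite{JW}. There are also inequalities that cannot be written with short coefficients~\cite{Hastad}, but this says nothing about kernels, which may rewrite the whole instance.

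Let us sketch why the digits are needed nevertheless. Suppose that Alice has a table $T$ of $m$ numbers with $L$ bits each, and that Bob has an address $a$ and a number $Y$. They want to know whether $T(a)\geq Y$. If only Alice speaks, she must send $\Omega(mL)$ bits: just one digit matters, but she does not know which. We let the kernelization play Alice. Unlike Alice, it sees the entire instance, so we hide each bit of Bob's input as the satisfiability of a small formula. A small kernel can retain the relevant digit only if its behavior depends on these hidden bits. We measure this dependence as a difference of entropies, and such differences have short certificates. The result is a short certificate of unsatisfiability.

Several ingredients come from earlier work. The communication bound is the familiar one for greater-than and augmented indexing, see Miltersen et al.~\cite{MNSW}. Drucker~\cite{Drucker} was the first to combine information theory, the minimax theorem, and statistical zero knowledge for compression lower bounds. Passing from many formulas to one resembles the treatment of membership comparable sets~\cite{Ogihara}. Very recently, Fomin and Golovach~\cite{FG} obtained lower bounds from collisions of a deterministic kernelization, and their argument has been applied to tables of single bits that are read at a hidden address~\cite{HFree}. Our tables hold long numbers, and a digit can be read only by someone who knows all digits before it.

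\paragraph{Our work.}
In Sect.~\ref{sec:oneway} we turn the above sketch into a lower bound for a problem that we call \textsc{Table Sum}. As a first application, every \NP-hard graph problem that is additive over disjoint unions needs $N^{2-\eps}$ bits when weighted, where $N$ counts vertices and edges. In particular, the linear kernels for problems such as planar \textsc{Dominating Set}~\cite{Meta} have no weighted counterparts of subquadratic bit size.

In Sect.~\ref{sec:problems} we answer the question of Etscheid et al.\ for the problems that they considered, and we add the \textsc{Traveling Salesman Problem} and \textsc{Max Weight Clique}. Table~\ref{tab:results} lists the bounds. For weights whose bit length is linear in the parameter they are tight: after reducing the number of objects, one cannot do polynomially better than writing down every digit of every weight.

\begin{table}[t]
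\centering
\setlength{\tabcolsep}{5pt}
\begin{tabular}{lcccc}
\hline
 & \multicolumn{2}{c}{Kernel size} & \multicolumn{2}{c}{New lower bound under}\\
Problem (parameter) & unweighted & weighted \cite{EKMR,FT} & \nocollapse & Hypothesis~\ref{hyp}\\
\hline
\textsc{Vertex Cover} ($k$) & $k^2\log k$ & $k^8$ & $k^{3-\eps}$ & $k^{4-\eps}$\\
\textsc{$d$-Hitting Set} ($k$), $d\geq2$ & $k^d\log k$ & $k^{4d}$ & $k^{d+1-\eps}$ & $k^{2d-\eps}$\\
\textsc{$d$-Set Packing} ($k$), $d\geq3$ & $k^d\log k$ & $k^{4d}$ & $k^{d+1-\eps}$ & $k^{2d-\eps}$\\
\textsc{Max Cut} ($W$) & $W\log W$ & $W^4$ & $W^{2-\eps}$ & $W^{2-\eps}$\\
\textsc{Max Cut}, \textsc{Clique}, TSP ($N$) & $N^2$ & $N^8$ & $N^{3-\eps}$ & $N^{4-\eps}$\\
\hline
\end{tabular}
\smallskip
\caption{Sizes in bits, up to constant factors. The lower bounds are for the weighted problems and hold for all $\eps>0$.}
\label{tab:results}
\end{table}

Next, in Sect.~\ref{sec:compositions}, we explain why the standard method does not give these bounds. Unless \collapse, no OR-composition proves an exponent larger than the unweighted one for any problem in the table.

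Finally, in Sect.~\ref{sec:doubling}, we assume that sparse subset sum instances are hard to refute on average, and we show that the exponent then at least doubles. Only that section uses an assumption beyond \nocollapse.

\section{Preliminaries}
\label{sec:prelim}

A \emph{compression of size $f(k)$} for a parameterized problem is a randomized polynomial-time algorithm with two properties. On an instance with parameter $k$ it always outputs at most $f(k)$ bits, and some fixed function of the output equals the answer with probability at least $2/3$. This function need not be computable. Every kernelization is a compression. Constantly many repetitions reduce the error to $1/100$, and we always assume that this has been done. We write $[t]=\{1,\ldots,t\}$, and $[P]\in\{0,1\}$ for the truth value of a statement $P$. The numbers $d\in\N$ and $\eps\in(0,1)$ are constants.

We denote entropy by $H$ and mutual information by $I$. Besides the chain rule we use two facts. If $X_1,\ldots,X_m$ are independent, then $\sum_i I(X_i;Z)\leq H(Z)$. If a uniform bit $b$ can be guessed from $Z$ with error at most $1/10$, then $I(b;Z)\geq1/2$ by Fano's inequality.

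Two sets of strings are \emph{separable in size $q$} if for each of them there is a nondeterministic circuit of size at most $q$ that accepts all its members and rejects all members of the other set. Two languages are \emph{separable} if, for every $s$, their strings of length $s$ are separable in size $\poly(s)$. If the satisfiable and the unsatisfiable 3-CNF formulas are separable, then \collapse.

For a Boolean circuit $X$, let $H(X)$ be the entropy of its output on a uniform input. Comparing such entropies is a promise problem in $\mathsf{SZK}$~\cite{GV}, hence in $\mathsf{AM}$~\cite{AH}, and hence in $\mathsf{NP/poly}$. That is:

\begin{theorem}[\cite{GV,AH}]
\label{thm:ED}
The pairs $(X,X')$ of circuits with $H(X)\geq H(X')+1$ and the pairs with $H(X)\leq H(X')-1$ are separable.
\end{theorem}

A \emph{sampler} is a circuit $C$ that gets an input $x$ and uniform random bits, and outputs a pair $(b,Z)$ in which $b$ is a designated one of the random bits. We write $J_C(x)=I(b;Z)\in[0,1]$.

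\begin{corollary}
\label{cor:ED}
Let $C_1,\ldots,C_R$ be samplers of size at most $q$, and let $f(x)=\sum_{\nu}J_{C_\nu}(x)$. If $f(x')\geq f(x)+3$ for all $x\in A$ and $x'\in A'$, then $A$ and $A'$ are separable in size $\poly(qR)$.
\end{corollary}
\begin{proof}
We may assume that both sets are nonempty. Then there is an integer $0\leq\tau\leq R$ with $f\leq\tau-1$ on $A$ and $f\geq\tau+1$ on $A'$. Given $x$, run the samplers independently. Let $X$ output $Z_1,\ldots,Z_R$ and $R$ fresh random bits, and let $X'$ output all pairs $(b_\nu,Z_\nu)$ and $\tau$ fresh random bits. Since $I(b;Z)=1+H(Z)-H(b,Z)$, we have $H(X)-H(X')=f(x)-\tau$. Now apply Theorem~\ref{thm:ED}.
\qed
\end{proof}

\section{Lower Bounds via One-Way Communication}
\label{sec:oneway}

\subsection{Hiding an Input from the Compression}

Let $A_0,A_1\subseteq\{0,1\}^s$ be disjoint and nonempty. We think of a string in $A_0$ or $A_1$ as a hidden bit $0$ or $1$. A \emph{test} is a sampler $C$ whose input is an $n$-tuple of strings of length $s$ and for which there is some $\beta\in\{0,1\}^n$ such that
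\[
  J_C(x)\geq 1/2\qquad\text{for all } x\in A_{\beta_1}\times\cdots\times A_{\beta_n}.
\]

\begin{lemma}
\label{lem:hiding}
Let $q\geq ns$. Suppose that for every distribution on $A_0^n$ there is a test $C$ of size at most $q$ with $\E_x J_C(x)\leq1/4$. Then $A_0$ and $A_1$ are separable in size $\poly(q)$.
\end{lemma}
\begin{proof}
Let $P_0$ and $P_1$ be any distributions on $A_0$ and $A_1$. Take the test $C$ for the product distribution $P_0^n$, and its vector $\beta$. For $i=1,\ldots,n$ in turn, change the distribution of coordinate $i$ from $P_0$ to $P_{\beta_i}$. This takes the expectation of $J_C$ from at most $1/4$ to at least $1/2$. Hence some step $i$ raises it by at least $1/(4n)$, and necessarily $\beta_i=1$. By averaging, we can fix the other coordinates and keep this gain. We obtain a sampler $C'$ of size at most $q$, with a single string as input, such that
\[
  \E_{x\sim P_1}J_{C'}(x)-\E_{x\sim P_0}J_{C'}(x)\geq\frac1{4n}.
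\]

Consider the finite zero-sum game in which one player picks $(x_0,x_1)\in A_0\times A_1$, and the other picks a sampler $C'$ of size at most $q$ and receives $J_{C'}(x_1)-J_{C'}(x_0)$. Against a mixed strategy of the first player the expected payoff depends only on the two marginals, so the value of the game is at least $1/(4n)$. By the minimax theorem, one distribution of samplers achieves this against every pair.

Draw $R=256n^2s$ samplers from that distribution. For a fixed pair, Hoeffding's inequality shows that their average payoff is below $1/(8n)$ with probability at most $e^{-2s}$. There are at most $2^{2s}$ pairs. Thus for some choice of samplers the total payoff is at least $R/(8n)\geq3$ for all pairs, and Corollary~\ref{cor:ED} applies.
\qed
\end{proof}

\subsection{A Lower Bound for Table Sum}

Let now $A_0$ and $A_1$ be disjoint languages. Unless we say otherwise, $A_0$ consists of the unsatisfiable and $A_1$ of the satisfiable 3-CNF formulas with at least one clause.

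\problembox{$d$-Table Sum}
{Tables $T_0,\ldots,T_r$ with $T_i\colon[t_i]^d\to\Z$, for each table $T_i$ a sequence of $d$ lists of $t_i$ strings, and $\theta\in\Z$. All strings lie in $A_0\cup A_1$ and have the same length $s$.}
{The number $n=d\sum_i t_i$ of strings.}
{Is $\val=\sum_iT_i(a^i)$ at least $\theta$, where $a^i_h$ is the position of the string from $A_1$ in the $h$-th list of $T_i$?}

The question is asked only for \emph{proper} instances, in which every list contains exactly one string from $A_1$. We call $a^i$ the \emph{address} and $t_i$ the \emph{side} of $T_i$. An \emph{encoding of degree $c>0$} is a randomized polynomial-time algorithm that maps every instance, proper or not, to at most $n^c\poly(s)$ bits, such that on proper instances a fixed function of the output gives the answer with error at most $1/100$.

An encoding gives rise to the following samplers. Fix $s$, the tables $T_1,\ldots,T_r$, and $\theta=0$. Let $T_0$ have side $t$ and entries in $\{0,\ldots,2^L-1\}$, which we write with $L$ bits, the most significant one first. Let $S$ be the resulting bound on the output length. For $a\in[t]^d$ and a bit string $p$ of length less than $L$, the sampler $C_{a,p}$ does the following on an $n$-tuple $x$ of strings.
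\begin{enumerate}
\item It fills the lists with $x$, and draws $T_0$ uniformly subject to $T_0(a)$ starting with $p$.
\item It outputs the bit $b$ of $T_0(a)$ that follows $p$, and the encoding $Z$ of this instance, padded injectively to $S+1$ bits.
\end{enumerate}

\begin{lemma}
\label{lem:average}
Choose $a\in[t]^d$, $j\in\{0,\ldots,L-1\}$, and then $p\in\{0,1\}^j$ uniformly. For every $x\in A_0^n$ we have $\E_{a,p}\,J_{C_{a,p}}(x)\leq (S+1)/(t^dL)$.
\end{lemma}
\begin{proof}
Let $T_0$ be uniform without any condition, and let $Z$ be the encoding. For fixed $a$ and $j$, the average of $J_{C_{a,p}}(x)$ over $p$ is the mutual information between $Z$ and bit $j+1$ of $T_0(a)$, conditioned on the first $j$ bits. By the chain rule these terms sum over $j$ to $I(T_0(a);Z)$. The entries of $T_0$ are independent, so $\sum_aI(T_0(a);Z)\leq H(Z)\leq S+1$.
\qed
\end{proof}

\begin{theorem}
\label{thm:tablesum}
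If \textsc{$d$-Table Sum} has an encoding of degree $c<d+1$, then $A_0$ and $A_1$ are separable.
\end{theorem}
\begin{proof}
Fix a length $s$ at which both languages are nonempty. Set $L=r=t$. For $i\in[r]$, let $T_i$ have side $2$ and entries $T_i(a)=-2^{L-i}(a_1-1)$. For every $Y\in\{0,\ldots,2^L-1\}$ there are addresses at which these tables sum to $-Y$. We have $n=3dt$ and $S\leq t^c\poly(s)$. As $c<d+1$, we can choose $t=\poly(s)$ with $(S+1)/t^{d+1}\leq1/4$. All samplers $C_{a,p}$ then have size $\poly(s)$.

We claim that every $C_{a,p}$ is a test. Let $Y$ be the $L$-bit number $p10\cdots0$. Let $\beta$ mark one position in each list, so that $T_0$ gets address $a$ and the other tables sum to $-Y$. For $x\in A_{\beta_1}\times\cdots\times A_{\beta_n}$ the instance is proper and has value $T_0(a)-Y$. Since $T_0(a)$ starts with $p$, the value is nonnegative exactly if $b=1$. So $b$ can be guessed from $Z$ with error at most $1/100$, which proves the claim.

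Given any distribution on $A_0^n$, Lemma~\ref{lem:average} and averaging yield $a$ and $p$ with $\E_xJ_{C_{a,p}}(x)\leq1/4$. The theorem follows from Lemma~\ref{lem:hiding}.
\qed
\end{proof}

Adding the same constant to $\theta$ and to all entries of one table does not change the answer. In reductions from \textsc{Table Sum} we therefore assume that all entries are positive. We let $B$ be one plus the sum of all entries, and we may assume $0\leq\theta\leq B$.

\subsection{Quadratic Lower Bounds for Additive Problems}

Our first application needs no gadgets. Consider a problem $\Pi$ that asks for a smallest, or a largest, feasible set of vertices or edges in a graph $G$, and let $\opt(G)$ be its size. Call $\Pi$ \emph{additive} if every graph has a feasible set, and the feasible sets of a disjoint union are exactly the unions of feasible sets of its parts. In \textsc{Weighted $\Pi$} the objects have positive integer weights, and the optimal weight is compared with a given bound. Write $|G|$ for the number of vertices plus edges.

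\begin{theorem}
\label{thm:additive}
Let $\Pi$ be additive, and \NP-hard on a graph class $\mathcal G$ that is closed under disjoint union. Unless \collapse, \textsc{Weighted $\Pi$} on $\mathcal G$ has no compression of size $\Oh(N^{2-\eps})$, where $N=|G|$.
\end{theorem}
\begin{proof}
For $b\in\{0,1\}$, let $A_b$ consist of the triples $(G,K_0,K_1)$ with $G\in\mathcal G$, integers $0\leq K_0<K_1\leq|G|$, and $\opt(G)=K_b$. A triple has encoding length at least $|G|$. Given an instance of \textsc{$1$-Table Sum} over these languages, take the disjoint union of its graphs, so $N\leq ns$. If $(G,K_0,K_1)$ is at position $a$ in the list of $T_i$, give every object of $G$ the integer weight $w=s!\,T_i(a)/(K_1-K_0)$. This part contributes $wK_0$ to the optimum if the triple is in $A_0$, and $wK_0+s!\,T_i(a)$ if it is in $A_1$. For a proper instance the optimum is thus a known number plus $s!\cdot\val$.

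A compression of size $\Oh(N^{2-\eps})$ therefore gives an encoding of degree $2-\eps$. By Theorem~\ref{thm:tablesum}, for all $K\neq K'$ there is a nondeterministic check of polynomial size that accepts $G$ if $\opt(G)=K$ and rejects it if $\opt(G)=K'$. Guess $K\leq|G|$ and run the checks for all other $K'\leq|G|$. All of them accept if and only if $K=\opt(G)$. So we can certify the ``no''-instances of an \NP-hard problem, and \collapse.
\qed
\end{proof}

The theorem covers \textsc{Vertex Cover}, \textsc{Independent Set}, \textsc{Dominating Set}, and \textsc{Feedback Vertex Set} on planar graphs. It also applies when the parameter is an upper bound $k$ on the solution size, since we may take $k=N$.

\section{Lower Bounds for Weighted Parameterized Problems}
\label{sec:problems}

We say that a parameterized problem \emph{expresses} \textsc{$d$-Table Sum} if the following holds. Every instance of \textsc{$d$-Table Sum} over 3-CNF formulas can be mapped in polynomial time to an instance with parameter at most $n\poly(s)$, and on proper instances the map always preserves the answer or always reverses it. Composing this map with a compression gives an encoding, so Theorem~\ref{thm:tablesum} yields:

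\begin{corollary}
\label{cor:express}
Unless \collapse, a problem that expresses \textsc{$d$-Table Sum} has no compression of size $\Oh(k^{d+1-\eps})$.
\end{corollary}

In each construction below, the optimum for a proper instance is $\gamma_0+\gamma_1\val$, where $\gamma_0$ and $\gamma_1\neq0$ can be computed without knowing which formulas are satisfiable. This determines the weight bound, and we use the same expression for improper instances. Every occurrence of a formula in a list gets its own copy of the following gadget, which has size $\poly(s)$.

Given $\phi$, add one new variable as a positive literal to all clauses, and split each clause of length four in two with an auxiliary variable. Replace every variable by one copy per occurrence plus a spare copy, and tie the copies together by a cycle of implications. Call the result $\psi$, and let $z$ be the spare copy of the variable added first. Then $\psi$ is satisfiable with $z$ true, and it is satisfiable with $z$ false exactly if $\phi$ is satisfiable. Its clauses have at most three literals, each literal occurs at most twice, and $\neg z$ occurs once.

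The graph $H_\phi$ has an edge for each variable of $\psi$, whose ends are its two literals. It has a clique for each clause, with one vertex per literal, and this vertex is joined to the negation of that literal. Let $c_\phi$ be the number of variables plus clauses of $\psi$, and let $v_\phi$ be the vertex of the literal $z$. No independent set has more than $c_\phi$ vertices. A choice of one literal per variable extends to an independent set of size $c_\phi$ exactly if it satisfies $\psi$. Finally, obtain $H^+_\phi$ by attaching a new vertex $u_\phi$ to $v_\phi$. Give $u_\phi$ the \emph{base weight} $1$ and all other vertices the base weight $2$. We have shown the first part of the next lemma, and the second part follows from it.

\begin{lemma}
\label{lem:gadget}
(a) The graph $H_\phi$ has maximum degree at most $3$, the vertex $v_\phi$ has degree $2$, and the largest independent sets have size $c_\phi$. One of them avoids $v_\phi$ if and only if $\phi$ is satisfiable.

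(b) If $\phi$ is satisfiable, the independent sets of maximum base weight in $H^+_\phi$ have weight $2c_\phi+1$ and all contain $u_\phi$. Otherwise they have weight $2c_\phi$ and none contains $u_\phi$.
\end{lemma}

We write $u(i,h,j)$ for the vertex $u_\phi$ of the $j$-th formula in the $h$-th list of $T_i$. In a proper instance exactly $d(r+1)$ formulas are satisfiable, so the sum of the maximum base weights is known.

\subsection{Hitting Set and Set Packing}

We use the problem definitions of Etscheid et al.~\cite{EKMR}. For $d=2$ the first problem is \textsc{Weighted Vertex Cover}.

\problembox{Weighted $d$-Hitting Set($k$)}
{A family $\mathcal F$ of $d$-element sets, a weight in $\N$ for each element, and $k,W\in\N$.}
{$k$.}
{Can $\mathcal F$ be hit by at most $k$ elements of total weight at most $W$?}

\problembox{Weighted $d$-Set Packing($k$)}
{A family $\mathcal F$ of $d$-element sets, a weight in $\N$ for each set, and $k,W\in\N$.}
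{$k$.}
{Does $\mathcal F$ contain $k$ pairwise disjoint sets of total weight at least $W$?}

\begin{theorem}
\label{thm:hs}
For $d\geq2$, \textsc{Weighted $d$-Hitting Set($k$)} expresses \textsc{$d$-Table Sum}. Hence it has no compression of size $\Oh(k^{d+1-\eps})$ unless \collapse.
\end{theorem}
\begin{proof}
Each table entry will be stored in the weight of one element. A set that contains this element has room for only $d-1$ coordinates of the address. The solution will therefore pay for entire lines of the table, and we arrange that their sums cancel. For a table $T_i$ and $a\in\{0,\ldots,t_i\}^d$ define
\[
  \omega_i(a)=-\sum_{a'\in[t_i]^d}T_i(a')\prod_{h=1}^d\bigl([a_h=a'_h]-[a_h=0]\bigr).
\]
Then $|\omega_i(a)|<B$, and $\omega_i(a)=-T_i(a)$ for $a\in[t_i]^d$. Each factor sums to zero over $a_h$, so $\omega_i$ sums to zero along every axis-parallel line.

Create an element $y_{i,a}$ of positive weight $B+\omega_i(a)$ for each such $i$ and $a$. For every $\ell\in[d]$ such that $a_h\neq0$ for all $h\neq\ell$, add the set
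\[
  \{y_{i,a}\}\cup\{u(i,h,a_h):h\neq\ell\}.
\]
Let $M$ be one plus the total weight of the elements $y_{i,a}$. The vertices of the graphs $H^+_\phi$ become elements of $M$ times their base weight. Each edge of these graphs becomes a set, padded to size $d$ with private elements, each heavier than all non-padding elements together. Set $k=\sum_\phi|V(H^+_\phi)|+\sum_i(dt_i+1)\leq n\poly(s)$.

Consider a proper instance and a hitting set of minimum weight, ignoring the bound $k$ for now. It contains no padding element. By the choice of $M$ it contains a minimum weight vertex cover of each $H^+_\phi$ and no further vertex. By Lemma~\ref{lem:gadget}(b) it thus omits $u(i,h,j)$ exactly for $j=a^i_h$. The sets that are not yet hit force precisely those $y_{i,a}$ for which $a$ lies on one of the $d$ lines through $a^i$. These are $dt_i+1$ elements, so the hitting set has size at most $k$. The lines meet only in $a^i$, so the forced elements of $T_i$ weigh
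\[
  (dt_i+1)B-(d-1)\,\omega_i(a^i)=(dt_i+1)B+(d-1)\,T_i(a^i).
\]
Hence the optimum is a known number plus $(d-1)\val$.
\qed
\end{proof}

\begin{theorem}
\label{thm:sp}
For $d\geq3$, \textsc{Weighted $d$-Set Packing($k$)} expresses \textsc{$d$-Table Sum}. Hence it has no compression of size $\Oh(k^{d+1-\eps})$ unless \collapse.
\end{theorem}
\begin{proof}
The edges of the graphs $H^+_\phi$ are elements. Each vertex of $H_\phi$ gives the set of its at most three incident edges in $H^+_\phi$, padded to size $d$ with private elements. These sets have weight $B$. For each $i$ and $a\in[t_i]^d$, add a set of weight $T_i(a)$ that consists of the pendant edges at $u(i,1,a_1),\ldots,u(i,d,a_d)$. Set $k=\sum_\phi c_\phi+r+1$.

By the choice of $B$, a packing of maximum weight selects an independent set of size $c_\phi$ in every $H_\phi$. By Lemma~\ref{lem:gadget}(a) it can leave the pendant edge unused exactly if $\phi$ is satisfiable. For a proper instance it therefore adds the $r+1$ sets at the addresses $a^i$ and no others. It has exactly $k$ sets and weight $B\sum_\phi c_\phi+\val$.
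\qed
\end{proof}

\subsection{Max Cut and Polynomial Programs}

\problembox{Weighted Max Cut}
{A graph on $N$ vertices with rational edge weights of at least $1$, and a rational $W\geq1$.}
{$\lceil W\rceil$, as in~\cite{EKMR}, or $N$.}
{Does some cut have weight at least $W$?}

We first write \textsc{$d$-Table Sum} as the maximization of a polynomial. Let $H^+$ be the union of the graphs $H^+_\phi$, with base weights $w_v$ and a variable $x_v\in\{0,1\}$ for each vertex. Define
\begin{equation}
\label{eq:poly}
  P(x)=\sum_{v}w_vx_v-3\sum_{vv'\in E(H^+)}x_vx_{v'}
       -\frac1B\sum_{i}\sum_{a\in[t_i]^d}T_i(a)\prod_{h=1}^dx_{u(i,h,a_h)}.
\end{equation}
The first two terms form an integer and the last one lies in $(-1,0]$. So a maximizer of $P$ maximizes the first two terms. Its support is independent, since dropping one end of an edge would gain at least $1$ there. By Lemma~\ref{lem:gadget}(b), for a proper instance
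\[
  \max P=\sum_\phi2c_\phi+d(r+1)-\val/B .
\]

\begin{theorem}
\label{thm:maxcut}
\textsc{Weighted Max Cut} expresses \textsc{$1$-Table Sum} for parameter $\lceil W\rceil$ and \textsc{$2$-Table Sum} for parameter $N$. Hence it has no compression of size $\Oh(W^{2-\eps})$ or $\Oh(N^{3-\eps})$ unless \collapse.
\end{theorem}
\begin{proof}
For $d\leq2$ the polynomial $P$ is quadratic and its quadratic terms have negative coefficients $-\kappa_{vv'}$. Since $-2x_vx_{v'}=[x_v\neq x_{v'}]-x_v-x_{v'}$, we can write
\[
  2P(x)=\sum_{vv'}\kappa_{vv'}[x_v\neq x_{v'}]+\sum_v\lambda_vx_v .
\]
Create an edge $vv'$ of weight $\kappa_{vv'}$ for each quadratic term. Add a root $o$, and let $K=1+\max_v|\lambda_v|$. Join $o$ to each $v$ by an edge of weight $K+\lambda_v$, and also by a path of two edges of weight $K$ through a new vertex. Let $x_v=1$ mean that the cut separates $v$ from $o$. With the middle vertex placed best, these three edges contribute $2K+\lambda_vx_v$. So the maximum cut has weight $2K|V(H^+)|+2\max P$.

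The graph has at most $n\poly(s)$ vertices. For $d=2$ we multiply all weights by $B$ to make them at least $1$. For $d=1$ we have $\kappa_{vv'}=3$ and $|\lambda_v|\leq9$, so all weights lie between $1$ and $19$. As $0\leq\theta\leq B$, the weight bound is then $W=\Oh(|V(H^+)|)\leq n\poly(s)$.
\qed
\end{proof}

In \textsc{Max Weight Clique} we ask for a clique whose total edge weight reaches a given bound. This is the optimization version of the problem of Jansen et al.~\cite{JRW}. Polynomial programs with bounded range were treated in~\cite[Sect.~6]{EKMR}.

\begin{corollary}
\label{cor:clique}
\textsc{Max Weight Clique} on $N$ vertices expresses \textsc{$2$-Table Sum}. For $d\geq2$, optimizing a polynomial of degree $d$ over $\{-1,0,1\}^N$ expresses \textsc{$d$-Table Sum}. Unless \collapse, they have no compressions of size $\Oh(N^{3-\eps})$ and $\Oh(N^{d+1-\eps})$, respectively.
\end{corollary}
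\begin{proof}
Given a \textsc{Max Cut} instance, take vertices $(v,0)$ and $(v,1)$ for each $v$. For $v\neq v'$ join $(v,b)$ to $(v',b')$. This edge gets the weight of $vv'$ if $b\neq b'$ and $vv'$ is an edge, and weight $0$ otherwise. Maximal cliques correspond to cuts of the same weight. For the second claim substitute $x=(1+x')/2$ in~\eqref{eq:poly}. The result is multilinear, so its maximum over $\{-1,0,1\}^N$ is attained in $\{-1,1\}^N$.
\qed
\end{proof}

\subsection{The Traveling Salesman Problem}

\problembox{TSP($N$)}
{Symmetric integer distances between $N$ cities that satisfy the triangle inequality, and $W\in\N$.}
{$N$.}
{Is there a tour of length at most $W$?}

\begin{theorem}
\label{thm:tsp}
\textsc{TSP($N$)} expresses \textsc{$2$-Table Sum}. Hence it has no compression of size $\Oh(N^{3-\eps})$ unless \collapse.
\end{theorem}
\begin{proof}
We use the textbook reduction from 3-SAT to \textsc{Directed Hamiltonian Path}~\cite[Sect.~7.5]{Sipser}. It has one row of vertices per variable, and the sink is entered only from the two ends of the last row. A Hamiltonian path from source to sink traverses each row in one of two directions, and the possible choices of directions are exactly the satisfying assignments. Apply this reduction to $\psi$, with $z$ as the last variable, and delete the sink. We get a digraph $Q_\phi$ with one \emph{entry} and two \emph{exits}. A Hamiltonian path from the entry to the \emph{free} exit always exists. One to the \emph{guarded} exit exists if and only if $\phi$ is satisfiable.

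For each table $T_i$ create a hub $o_i$, with indices taken modulo $r+1$. Use $Q_\phi$ for the formulas of its first list. For the second list use $Q_\phi$ with all arcs reversed, which has a free entry, a guarded entry, and one exit. Add the following arcs:
\begin{itemize}
\item from $o_i$ and from each free exit of the first list to each entry of the first list;
\item for each $a\in[t_i]^2$, from the guarded exit at position $a_1$ of the first list to the guarded entry at position $a_2$ of the second list, with length $T_i(a)$;
\item from each exit of the second list to each free entry of the second list and to $o_{i+1}$.
\end{itemize}
All arcs without a stated length have length $0$.

A Hamiltonian cycle can enter the first list only from $o_i$, so it leaves this list exactly once, through a guarded exit. Each gadget of the list has a single entry and is hence traversed by a Hamiltonian path. So the last gadget belongs to a satisfiable formula. Symmetrically, so does the first gadget visited in the second list. In a proper instance every Hamiltonian cycle therefore has length $\val$. One exists, because the other gadgets can be traversed in any order through their free exits and entries.

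To make the graph undirected, replace each vertex by a path on three vertices with edges of length $0$, and attach incoming arcs to one end and outgoing arcs to the other. Give all missing edges length $B$. Finally add $B$ to all lengths, which ensures the triangle inequality. There are $N\leq n\poly(s)$ cities, and the optimum is $NB+\val$.
\qed
\end{proof}

\begin{remark}
\label{rem:tight}
The proof of Theorem~\ref{thm:tablesum} uses only tables whose entries have $\Oh(n)$ bits. On those, the constructions of this section produce weights whose bit length is linear in the parameter. The lower bounds thus hold for such instances, and there the exponents are optimal. Indeed, the sunflower rules of~\cite{EKMR} leave $\Oh(k^d)$ sets without changing any weight, which gives $\Oh(k^{d+1})$ bits. A graph has $\Oh(N^2)$ edges, a polynomial has $\Oh(N^d)$ coefficients, and a \textsc{Max Cut} instance with at least $2W$ edges is a ``yes''-instance.
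\end{remark}

\section{Limits of OR-Compositions for Weighted Problems}
\label{sec:compositions}

An \emph{OR-composition of degree $c$} from an \NP-hard language is a polynomial-time algorithm that maps $t$ strings of length $s$ to one instance with parameter at most $t^{1/c}\poly(s)$. The output is a ``yes''-instance exactly if one of the strings is in the language. This is the standard way to exclude kernels of size $\Oh(k^{c-\eps})$, see~\cite{DvM,DM,BJK}. We show that it cannot detect the cost of weights in our problems. The reason is that the ``no''-instances with a given structure are covered by few simple cones. The volume argument below is the one used to bound the number of facets of $0/1$-polytopes, see~\cite{Ziegler}.

\begin{lemma}
\label{lem:cones}
Let $X\subseteq\{0,1\}^D$. The affine functions that are nonnegative on $X$ form a union of at most $D!\,(D+1)!$ cones, each generated by $\Oh(D)$ functions with integer coefficients of $\poly(D)$ bits.
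\end{lemma}
\begin{proof}
The case $X=\emptyset$ is trivial. Otherwise let $Q$ be the convex hull of $X$, and $m$ its dimension. For each face $F\neq Q$, including the empty one, choose an affine function $g_F$ that is $0$ on $X\cap F$ and at least $1$ on $X\setminus F$. Also choose a basis of the affine functions that vanish on $X$. All of these solve linear systems with $0/1$ coefficients in $D+1$ unknowns, so they can be taken integral with $\poly(D)$ bits.

Let $g\geq0$ on $X$. Its zeros in $Q$ form a face $F$. If $F\neq Q$, subtract the largest multiple of $g_F$ that keeps the function nonnegative on $X$. The zero face grows strictly, and we repeat until it is $Q$. The nonempty faces that we meet are part of a \emph{flag} $F_0\subset\cdots\subset F_m=Q$ with $\dim F_j=j$. So $g$ lies in the cone generated by $g_\emptyset,g_{F_0},\ldots,g_{F_{m-1}}$, the basis functions, and the negatives of the basis functions. All members of this cone are nonnegative on $X$.

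It remains to count flags. Projecting onto $m$ suitable coordinates, we may assume that $Q\subseteq[0,1]^m$ has full dimension. Triangulate $Q$ using only its vertices. Each $m$-simplex has volume at least $1/m!$, so there are at most $m!$ of them. The triangulation restricts to a triangulation of every face. Given a flag, we can thus successively pick simplices $\Delta_0\subset\cdots\subset\Delta_m$ of it with $\Delta_j\subseteq F_j$ and $\dim\Delta_j=j$. This chain determines the flag, because $F_j$ is the intersection of $Q$ with the affine hull of $\Delta_j$. The chain is given by $\Delta_m$ and an order of its vertices, so there are at most $m!\,(m+1)!$ flags.
\qed
\end{proof}

\begin{theorem}
\label{thm:barrier}
Let $e=d$ for \textsc{Weighted $d$-Hitting Set} and \textsc{Weighted $d$-Set Packing}. Let $e=1$ for \textsc{Weighted Max Cut} with parameter $\lceil W\rceil$, and $e=2$ for \textsc{Weighted Max Cut}, \textsc{Max Weight Clique}, and \textsc{TSP} with parameter $N$. Unless \collapse, none of these problems has an OR-composition of degree $c>e$.
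\end{theorem}
\begin{proof}
Write $k$ for the parameter. After the reductions in Remark~\ref{rem:tight} and the removal of unused objects, an instance has $D=\Oh(k^e)$ weights. The rest of it, apart from $W$, is described by a string $\sigma$ of $\Oh(k^e\log k)$ bits. This string determines the set $X_\sigma\subseteq\{0,1\}^D$ of incidence vectors of feasible solutions. Clear denominators, and let $g(x)=w\cdot x-W-1$ for minimization and $g(x)=W-1-w\cdot x$ for maximization. The answer is ``no'' exactly if $g\geq0$ on $X_\sigma$.

A \emph{type} is a string $\sigma$ together with one of the cones of Lemma~\ref{lem:cones} for $X_\sigma$. An instance has this type if its string is $\sigma$ and its function lies in the cone. Thus an instance has some type exactly if it is a ``no''-instance. Given $\sigma$ and the generators, we can check the type in polynomial time by linear programming. There are $2^{\Oh(k^e\log k)}$ types with parameter at most $k$. For a composition of degree $c>e$ we can therefore choose $t=\poly(s)$ such that at most $2^t$ types occur among its outputs.

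We finish with the covering argument of Fortnow and Santhanam~\cite{FS}. Let $U$ be a nonempty set of strings of length $s$ outside the \NP-hard language. Some type is shared by the compositions of at least $(|U|/2)^t$ tuples from $U^t$, and these tuples contain at least $|U|/2$ different strings. Remove those strings and repeat. We find at most $s+1$ types such that every string of length $s$ outside the language occurs in a tuple whose composition has one of these types. No string of the language occurs in such a tuple. With the types as advice and the tuple as certificate, we get \collapse.
\qed
\end{proof}

The same proof covers cross-compositions~\cite{BJK}, by treating each of their polynomially many classes of inputs separately.

\section{Larger Lower Bounds from Sparse Subset Sums}
\label{sec:doubling}

In Theorem~\ref{thm:tablesum} each bit of $Y$ costs a constant number of formulas, so $Y$ has only $\Oh(n)$ bits. We can use a longer $Y$ if it is pseudorandom. Fix $\delta\in(0,1/2)$. For $m\in\N$ let $L=\lceil m^{1-\delta}\rceil$ and $\rho=\lceil m^\delta\rceil$. Given a list of $m$ numbers with $L$ bits, call an $L$-bit number a \emph{sparse sum} if it is congruent modulo $2^L$ to a sum of $\rho$ members of the list, with repetitions allowed.

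\begin{hypothesis}
\label{hyp}
For every $\delta\in(0,1/2)$ there are lists, one for each $m$, with the following property. For every polynomial $q$ and all sufficiently large $m$, each nondeterministic circuit of size at most $q(m)$ that accepts at least half of all $L$-bit numbers accepts a sparse sum.
\end{hypothesis}

There are only $m^\rho=2^{o(L)}$ sparse sums, and the hypothesis says that a random target has no short proof of not being one. Random lists are the natural candidates. This is an assumption on \emph{demi-bits} in the sense of Rudich~\cite{Rudich}. It is an analogue over the integers of the assumptions on noisy parities used in~\cite{RWZ}, and we do not claim that it follows from them. It implies \nocollapse, because being a sparse sum of a given list is a property in \NP.

\begin{theorem}
\label{thm:doubling}
Under Hypothesis~\ref{hyp}, a problem that expresses \textsc{$d$-Table Sum} has no compression of size $\Oh(k^{2d-\eps})$.
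\end{theorem}
\begin{proof}
Otherwise \textsc{$d$-Table Sum} has an encoding of degree $c<2d$. Choose $\delta$ such that $(1+d\delta)c<2d-d\delta$. Let $s$ be large, and let $m=t^d$ for a side $t$ to be fixed. The tables $T_1,\ldots,T_\rho$ have side $t$, and each holds the negatives of the $m$ numbers in the list. One more table has side $\rho$ and entries $2^L(a_1-1)$, and supplies the carry. For every sparse sum $Y$ there are addresses at which these $r=\rho+1$ tables sum to $-Y$. Together with $T_0$ we have $n=\Oh(t^{1+d\delta})$, while $mL\geq t^{2d-d\delta}$. So we can fix $t=\poly(s)$ with $t\geq s$ and $(S+1)/(mL)\leq1/2000$.

If some sparse sum $Y$ starts with $p1000$, then $C_{a,p}$ is a test for every $a$. Indeed, choose $\beta$ such that the value is $T_0(a)-Y$. If $b=0$, the value is negative. If $b=1$, it is positive unless the next three bits of $T_0(a)$ are zero. Hence $b$ can be guessed from $Z$ with error at most $1/16+1/100<1/10$.

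Now take any distribution on $A_0^n$. There are fewer than $m2^L$ pairs $(a,p)$. By Hoeffding's inequality there are tuples $x^1,\ldots,x^R$, with $30\leq R\leq\poly(m)$, such that
\[
  \bar J(a,p)=\frac1R\sum_{\nu=1}^RJ_{C_{a,p}}(x^\nu)
\]
is within $1/20$ of $\E_xJ_{C_{a,p}}(x)$ for all pairs. Hardwire $x^\nu$ into the sampler and regard $(a,p)$ as its input. By Corollary~\ref{cor:ED}, a nondeterministic circuit of size $\poly(m)$ accepts the pairs with $\bar J\leq1/10$ and rejects those with $\bar J\geq1/5$. The size bound does not depend on the distribution. Let $\Gamma$ be the nondeterministic circuit that, on input $Y$, guesses a pair $(a,p)$, checks that $Y$ starts with $p1000$, and runs this circuit on the pair.

Let $Y$ be uniform, and let $p_j$ be its prefix of length $j$. By Lemma~\ref{lem:average} and Markov's inequality, the expected fraction of pairs $(a,j)$ with $\bar J(a,p_j)>1/10$ is at most $1/200$. So with probability at least $4/5$ this fraction is below $1/40$. With probability $1-o(1)$, the prefix $p_j$ is followed by $1000$ for more than $L/20$ values of $j$. If both events occur, then $\Gamma$ accepts $Y$.

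Thus $\Gamma$ accepts at least half of all numbers, and by the hypothesis it accepts a sparse sum. For the pair guessed there, $C_{a,p}$ is a test with $\E_xJ_{C_{a,p}}(x)\leq1/5+1/20=1/4$. Lemma~\ref{lem:hiding} applies for all large $s$ and gives \collapse, contrary to the hypothesis.
\qed
\end{proof}

Together with Sect.~\ref{sec:problems} this proves the last column of Table~\ref{tab:results}. Every linear inequality in $D$ binary variables has an equivalent one whose coefficients have $\Oh(D\log D)$ bits~\cite{Muroga}. If these could be found efficiently, we would get kernels of size $\Oh(k^{2d}\log k)$ for \textsc{Hitting Set} and \textsc{Set Packing}. Under the hypothesis, no compression is polynomially smaller than this ideal form of the Frank--Tardos approach.

\section{Conclusion}
\label{sec:conclusion}

We have shown that weights make kernels polynomially larger for several basic optimization problems, unless \collapse. For weights of linear bit length we determined the exact exponent. The proofs use that a kernel is a single message, written without knowing which digit decides the instance, and OR-compositions are too weak to replace this argument. Lemma~\ref{lem:hiding} does not refer to weights and may help to transfer other one-way lower bounds to kernelization.

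For weights of unrestricted length a gap remains between our lower bounds and the known kernels, and we do not improve the quadratic lower bounds for \textsc{Knapsack} and \textsc{Subset Sum}. Two questions seem most natural. Does the exponent $2d$ of Theorem~\ref{thm:doubling} already follow from a worst-case assumption? And can a polynomial-time compression attain it?

\end{document}
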